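\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{The Economics of Y-Districting: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin and Wolitzky show that a partisan gerrymanderer can find Y-districting optimal only if the plan bifurcates at the modal aggregate shock and the ratio of idiosyncratic to aggregate uncertainty lies in $(1,\sqrt{1+\sqrt3}\,]$. We give a short, self-contained proof. Moving a few voters between a paired district and a segregated one yields a tangency condition. The result then follows from Rolle's theorem, Taylor's theorem, and a count of votes. The proof uses no duality theory, and it dispenses with the assumption that the paired voter types vary differentiably across districts. The same exchange of voters gives a short proof that optimal districting is strictly single-dipped.

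\noindent\emph{JEL Classification:} C78, D72, D82
\end{abstract}

\maketitle

\section{Introduction}

A party that controls redistricting must decide which voters to concentrate in the districts it expects to lose. Kolotilin and Wolitzky (2023; henceforth KW) argue that the answer turns on the ratio $\gamma$ of idiosyncratic to aggregate uncertainty. In their numerical solutions, moderates are packed when $\gamma$ is small and opponents are packed when $\gamma$ is large. In between lies \emph{Y-districting}, where a continuum of one-type districts branches, at a point $r^b$, into a continuum of two-type districts. The theorem that KW single out as their key result, Proposition 11, locates this regime: an optimal Y-districting plan must have $r^b=0$ and $1<\gamma\le\sqrt{1+\sqrt3}$.

This paper gives a simpler proof of that theorem. The original proof imports a duality theorem for Bayesian persuasion, which supplies a multiplier function and shows that it is differentiable. It then differentiates the multiplier and the paired types repeatedly along the branches of the Y, passes to the limit by L'H\^opital's rule, and solves a non-linear system for the slopes of the branches.

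Our observation is that the slopes can be found one district at a time. The designer can always add a few segregated voters to a paired district. He can also segregate a few of that district's less favorable voters. At an optimum neither move helps, so the value of a voter in the paired district, as a function of her type, is tangent to her value under segregation. Rolle's theorem turns this tangency into $r^b=0$ and $\gamma>1$. Taylor's theorem turns it into two linear equations, which give the slopes. Counting votes then gives the upper bound on $\gamma$.

Because nothing is differentiated along the branches, we do not need KW's assumption that they are twice differentiable. This answers a question they raise in a footnote to their definition of Y-districting. As a by-product, our one lemma also gives a short proof of their general structural result, Proposition 6, that optimal plans are strictly single-dipped.

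\subsection{Related Literature}

The model, the two propositions (apart from the weaker hypothesis), and the formulas for the slopes are due to KW. Our count of votes is an integrated form of their feasibility condition.\footnote{Numbering and comparisons refer to the April 2023 version. A revised version was published as Kolotilin and Wolitzky (2026); we have not been able to consult its proofs.} The inequality in our Lemma \ref{l:exchange} appears in their Lemma 1. They interpret it in terms of moving voters, but derive it from Kolotilin, Corrao, and Wolitzky (2022). The later treatment in Kolotilin, Corrao, and Wolitzky (2023) is simpler, but it relies on the strong duality theorem of Dworczak and Kolotilin (2024) and on differentiability of the multiplier.

We obtain the inequality directly, by adapting the standard argument for cyclical monotonicity in optimal transport (Gangbo and McCann 1996). The closest variant we know is the $C$-monotonicity of Backhoff-Veraguas, Beiglb\"ock, and Pammer (2019). Single-dippedness goes back to Friedman and Holden (2008), who consider finitely many districts. Our treatment of equally strong districts uses the merge-and-split idea from KW's proof for finite supports. The main new ingredient here is the use of tangency in the voter's type in place of a differential equation for the multiplier. None of the cited results is assumed in our proofs.

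\subsection{Outline}

Section \ref{s:model} recalls the model, Section \ref{s:analysis} states and explains the results, and Section \ref{s:conclusion} comments on their scope. The appendix contains the proofs.

\section{Model}\label{s:model}

\textbf{Voters and Vote Shares.} Voter types $s\in S=[\underline s,\overline s]$ have distribution $F$, and the aggregate shock $r\in\mathbb R$ has distribution $G$. The densities $f$ and $g$ are continuous and strictly positive. Given $r$, the designer receives a share $v(s,r)$ of the type-$s$ vote. The function $v$ is four times differentiable, with partial derivatives $v_s>0>v_r$. It tends to $1$ as $r\to-\infty$ and to $0$ as $r\to\infty$.

\textbf{Districting Plans.} A \emph{district} is a distribution $P\in\Delta S$, and it \emph{contains} the types in $\supp P$. It is \emph{segregated} if it is a point mass $\delta_s$, and \emph{paired} if it contains exactly two types. A \emph{plan} is a distribution $\HH\in\Delta\Delta S$ with $\int P\,d\HH(P)=F$. By the districts of a plan we mean the elements of $\supp\HH$. Spaces of measures carry the weak topology.

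\textbf{Designer's Problem.} The designer carries district $P$ when the shock is at most its \emph{threshold} $r^*(P)$, the unique solution of
\[
\int\left(v(s,r)-\tfrac12\right)dP(s)=0.
\]
A district with a lower threshold is \emph{weaker}. A plan is \emph{optimal} if it maximizes the expected seat share $\int G(r^*(P))\,d\HH(P)$.

The same equation defines $r^*(\mu)$ for any finite, non-zero measure $\mu\ge0$ on $S$. Such a group of voters fills a mass $\mu(S)$ of districts with composition $\mu/\mu(S)$, and so is worth
\[
W(\mu)=\mu(S)\,G(r^*(\mu)),\qquad\text{with }W(0)=0.
\]
The threshold is continuous in $\mu$, being the root of a jointly continuous function that is strictly decreasing in $r$. Since also $0\le W(\mu)\le\mu(S)$, the function $W$ is continuous.

\section{General Analysis}\label{s:analysis}

\subsection{Redrawing Two Districts}

For a district $P$ with threshold $r$, define
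\[
w_P(s)=G(r)+\lambda_P\left(v(s,r)-\tfrac12\right),
\qquad\text{where}\quad
\lambda_P=\frac{g(r)}{-\int v_r(x,r)\,dP(x)}>0.
\]
This is the marginal value of a type-$s$ voter in $P$. She adds to the mass of districts won with probability $G(r)$, and she also shifts their threshold.

Call two districts $P,P'$ \emph{jointly efficient} if their voters cannot be divided more profitably into two groups: that is, $W(\mu)+W(\mu')\le W(P)+W(P')$ for all $\mu,\mu'\ge0$ with $\mu+\mu'=P+P'$.

\begin{lemma}\label{l:exchange}
\leavevmode
\begin{enumerate}
\item Any two districts of an optimal plan are jointly efficient.
\item If $P$ and $P'$ are jointly efficient, then $w_P(s)\ge w_{P'}(s)$ for all $s\in\supp P$.
\end{enumerate}
\end{lemma}

This lemma is the only place where we use optimality. The two propositions below follow from it independently of each other.

\subsection{Single-Dipped Districting}

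A plan is \emph{strictly single-dipped} if $r^*(P')<r^*(P)$ whenever its district $P'$ contains a type lying strictly between two types contained in its district $P$. KW's Proposition 6 derives this property from their ``swingy moderates'' assumption.

\begin{proposition}\label{p:sd}
Suppose that $\partial^2\ln v_s(s,r)/\partial s\,\partial r>0$ for all $s,r$. Then all optimal plans are strictly single-dipped.
\end{proposition}

If $P'$ were stronger than $P$, the difference $w_{P'}-w_P$ would be strictly quasi-convex. It could not then be non-negative at the middle type and non-positive at both outer types, as Lemma \ref{l:exchange} requires. If the districts were equally strong, they could be remixed at no cost into two districts with the same types and different values of $\lambda$, which the lemma also forbids.

\subsection{When Can Y-Districting be Optimal?}

We now adopt the setting of KW's Proposition 11:
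\[
v(s,r)=Q(s-r)\qquad\text{and}\qquad G(r)=Q(\gamma r),\quad\gamma>0.
\]
Here $Q$ is a four times differentiable distribution function. Its density $q>0$ is symmetric about $0$ and strictly log-concave, in KW's sense that $(\ln q)''<0$. By symmetry, $r^*(\delta_s)=s$, and the threshold of a paired district lies strictly between its two types.

A plan is \emph{pack-and-pair} if it is strictly single-dipped and each of its districts that is weaker than one of its segregated districts is itself segregated. Such a plan is \emph{Y-districting}, with bifurcation point $r^b$, if for some $\varepsilon>0$:
\begin{enumerate}
\item[(Y1)] Each $r\in[r^b-\varepsilon,r^b+\varepsilon]$ is the threshold of a district of the plan.
\item[(Y2)] Its districts with threshold $r\in[r^b-\varepsilon,r^b]$ are segregated.
\item[(Y3)] Its districts with threshold $r\in(r^b,r^b+\varepsilon]$ are paired, with types $s_1(r)<s_2(r)$.
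\item[(Y4)] The functions $s_1$ and $s_2$ have a common limit as $r\downarrow r^b$.
\end{enumerate}
KW also require $s_1$ and $s_2$ to be twice differentiable. Our main result therefore contains their Proposition 11.

\begin{proposition}\label{p:Y}
If an optimal plan is Y-districting, then $r^b=0$ and
\[
1<\gamma\le\sqrt{1+\sqrt3}.
\]
Moreover, as $r\downarrow0$,
\begin{equation}\label{e:slopes}
-\frac{s_1(r)}{r}\to\alpha:=\frac{\gamma^2+2}{2(\gamma^2-1)}
\qquad\text{and}\qquad
\frac{s_2(r)}{r}\to\beta:=1+\frac{\gamma^2}{2}.
\end{equation}
\end{proposition}

To see the idea, take a paired district $P$ with threshold $r$ just above $r^b$. A segregated voter of type $s$ is worth $G(s)$. By Lemma \ref{l:exchange}, $G-w_P$ is non-negative on the segregated types and vanishes at $s_1(r)$, so it has a double zero there. It also vanishes at $r$ by definition. Hence it is approximately a known multiple of the cubic $(s-s_1(r))^2(s-r)$. Matching second derivatives at $r$ determines $s_1(r)$, and matching first derivatives then determines $s_2(r)$.

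The upper bound on $\gamma$ reflects a shortage of opponents. As $\gamma$ rises, $\beta$ rises and $\alpha$ falls, so the districts near the bifurcation must balance a wider range of supporters against a narrower range of opponents. This is possible only if $\beta-1\le\alpha$.

\section{Conclusion}\label{s:conclusion}

The restrictions that KW derive for Y-districting follow from the requirement that no two districts can be profitably redrawn, with no smoothness assumption on the plan. Like the original result, Proposition \ref{p:Y} is a necessary condition. We have not addressed its converse, for which KW provide numerical evidence.

\section*{References}
\begingroup\small

Backhoff-Veraguas, J., M. Beiglb\"ock, and G. Pammer (2019): ``Existence, Duality, and Cyclical Monotonicity for Weak Transport Costs,'' \emph{Calculus of Variations and Partial Differential Equations}, 58. arXiv:1809.05893.

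Dworczak, P., and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19. arXiv:1910.11392.

Friedman, J. N., and R. T. Holden (2008): ``Optimal Gerrymandering: Sometimes Pack, but Never Crack,'' \emph{American Economic Review}, 98, 113--144.

Gangbo, W., and R. J. McCann (1996): ``The Geometry of Optimal Transportation,'' \emph{Acta Mathematica}, 177, 113--161.

Kolotilin, A., R. Corrao, and A. Wolitzky (2022): ``Persuasion with Non-Linear Preferences,'' arXiv:2206.09164.

Kolotilin, A., R. Corrao, and A. Wolitzky (2023): ``Persuasion and Matching: Optimal Productive Transport,'' arXiv:2311.02889.

Kolotilin, A., and A. Wolitzky (2023): ``The Economics of Partisan Gerrymandering,'' arXiv:2304.09381.

Kolotilin, A., and A. Wolitzky (2026): ``The Economics of Partisan Gerrymandering,'' \emph{Econometrica}, 94, 71--103.

\endgroup

\appendix
\section*{Appendix: Proofs}

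\begin{proof}[Proof of Lemma \ref{l:exchange}]
For part 1, let $\HH$ be optimal and fix a continuous $\phi:S\to[0,1]$. The gain from redrawing two districts according to $\phi$ is
\[
D(P,P')=W\big(\phi\cdot(P+P')\big)+W\big((1-\phi)\cdot(P+P')\big)-W(P)-W(P').
\]
Match the districts in pairs according to $\frac12\HH\otimes\HH$, and redraw the pairs with $D>0$. This yields a plan whose value exceeds that of $\HH$ by $\frac12\iint\max\{D,0\}\,d\HH\,d\HH$. So $D\le0$ almost everywhere and hence, by continuity, on all of $\supp\HH\times\supp\HH$.

Now fix $P,P'\in\supp\HH$. Any $\mu$ with $0\le\mu\le P+P'$ equals $\phi\cdot(P+P')$ for a measurable $\phi:S\to[0,1]$. Such a $\phi$ is a limit in $L^1(P+P')$ of continuous functions with values in $[0,1]$. Since $W$ is continuous, part 1 follows.

For part 2, let $r=r^*(P)$ and let $\nu$ be a finite measure. By the implicit function theorem, the derivative of $r^*(P+\tau\nu)$ at $\tau=0$ is $-\int(v(s,r)-\frac12)\,d\nu\big/\int v_r(s,r)\,dP$. The derivative of $W(P+\tau\nu)$ is therefore $\int w_P\,d\nu$. Take $\nu$ to be the restriction of $P$ to the relatively open set $B=\{s\in S:w_{P'}(s)>w_P(s)\}$. Joint efficiency gives
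\[
0\ge\frac{d}{d\tau}\Big[W(P-\tau\nu)+W(P'+\tau\nu)\Big]_{\tau=0^+}=\int_B(w_{P'}-w_P)\,dP.
\]
Thus $P(B)=0$, and $B$ does not meet $\supp P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sd}]
Let $P$ and $P'$ be districts of an optimal plan, with thresholds $r$ and $r'$. Suppose that $P$ contains $s$ and $s''$, that $P'$ contains $s'$, and that $s<s'<s''$.

Suppose first that $r'>r$. By Lemma \ref{l:exchange}, $k=w_{P'}-w_P$ is non-positive at $s$ and $s''$ and non-negative at $s'$. So $k'(x)\ge0\ge k'(y)$ for some $x<y$. But $k'(x)$ has the sign of $\lambda_{P'}v_s(x,r')/v_s(x,r)-\lambda_P$, which is strictly increasing in $x$ by hypothesis. This is a contradiction.

Suppose next that $r'=r$, and let $M=(P+P')/2$. By hypothesis $v_{sr}/v_s$ is strictly increasing in the type, so $v_r(\cdot,r)$ is a strictly convex function of $v(\cdot,r)$. Let $\phi$ be the residual from projecting $v_r(\cdot,r)$ on $1$ and $v(\cdot,r)$ in $L^2(M)$. It is continuous, and it is non-zero in $L^2(M)$ because $M$ contains three types.

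For small $\tau>0$, the measures $P^\pm=(1\pm\tau\phi)M$ are districts with threshold $r$, support $\supp M$, and sum $P+P'$. They have the same total value as $P$ and $P'$, so they too are jointly efficient. Lemma \ref{l:exchange} gives $w_{P^+}=w_{P^-}$ on $\supp M$, and hence $\lambda_{P^+}=\lambda_{P^-}$. This contradicts $\int v_r(\cdot,r)\,d(P^+-P^-)=2\tau\int\phi^2\,dM>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Y}]
All districts below are districts of the given plan. Write $u=Q-\frac12$ and $\psi=q'/q$. Then $u$ is odd, $\psi$ is strictly decreasing, $q'(0)=\psi(0)=0$, and $q''(0)<0$. Since $s_1(r)<r<s_2(r)$, the common limit in (Y4) is $r^b$. We write $x\sim y$ for $x/y\to1$.

\emph{Step 1: Two consequences of the definition.} We claim that, for $t\in(r^b,r^b+\varepsilon]$:
\begin{enumerate}
\item[(a)] every district containing type $t$ has its threshold in $(r^b,t)$;
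\item[(b)] $s_1(t)<r^b$.
\end{enumerate}
Districts with threshold at most $r^b$ are segregated, so they do not contain $t$. Also $s_1(t)<t<s_2(t)$, so by single-dippedness any district containing $t$ has threshold below $t$. This proves (a), which in turn rules out $s_1(t)\in(r^b,t)$.

If $s_1(t)=r^b$, then $s_1(r)=r^b$ for all $r\in(r^b,t)$, since $s_1(r)<r^b<s_2(r)$ would force $t<r$. The districts with these thresholds form a non-empty open subset of $\supp\HH$, and so have positive measure. Then $F$ has an atom at $r^b$, a contradiction. This proves (b).

\emph{Step 2: Tangency.} Take $r>r^b$ close enough to $r^b$ that $s_1=s_1(r)$ lies in $(r^b-\varepsilon,r^b)$. Let $P$ be the district with threshold $r$, and put
\[
\lambda=\lambda_P=\frac{g(r)}{\int q(s-r)\,dP(s)},
\qquad
h(s)=G(s)-w_P(s)=G(s)-G(r)-\lambda u(s-r).
\]
For each $s\in[r^b-\varepsilon,r^b]$, the plan has the district $\delta_s$, and $w_{\delta_s}(s)=G(s)$. Lemma \ref{l:exchange}, applied to $(\delta_s,P)$, gives $h\ge0$ on this interval. Applied to $(P,\delta_{s_1})$, it gives $h(s_1)\le0$. So $s_1$ is an interior minimizer, and
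\begin{equation}\label{e:tangent}
h(s_1)=h'(s_1)=h(r)=0.
\end{equation}

\emph{Step 3: $r^b=0$ and $\gamma>1$.} By \eqref{e:tangent} and Rolle's theorem, $h'$ has two zeros in $[s_1,r)$. At both, $\ln g(s)-\ln q(s-r)=\ln\lambda$. By Rolle's theorem again, there is $\eta\in(s_1,r)$ with
\begin{equation}\label{e:rolle}
\gamma\psi(\gamma\eta)=\psi(\eta-r).
\end{equation}
Letting $r\downarrow r^b$ gives $\psi(\gamma r^b)=0$, so $r^b=0$. Next, the right side of \eqref{e:rolle} is positive, so $\eta<0$. If $\gamma\le1$, then $\eta-r<\gamma\eta<0$, and hence $\gamma\psi(\gamma\eta)\le\psi(\gamma\eta)<\psi(\eta-r)$, contrary to \eqref{e:rolle}. So $\gamma>1$.

\emph{Step 4: The slopes.} Put $a=r-s_1(r)$ and $b=s_2(r)-r$, and let $r\downarrow0$. Then $a,b\to0$ and $\lambda\to g(0)/q(0)=\gamma$. Hence, uniformly on $[s_1,r]$,
\[
h'''(s)=\gamma^3q''(\gamma s)-\lambda q''(s-r)\to c:=\gamma(\gamma^2-1)q''(0)\ne0.
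\]
By \eqref{e:tangent} and Taylor's theorem at $r$,
\begin{align*}
0=h(s_1)/a&=-h'(r)+\tfrac12ah''(r)-\tfrac16a^2(c+o(1)),\\
0=h'(s_1)&=h'(r)-ah''(r)+\tfrac12a^2(c+o(1)).
\end{align*}
Solving gives $h''(r)\sim\frac23ca$ and $h'(r)\sim\frac16ca^2$.

We now compute these derivatives from the definition of $h$. The weights of $P$ on its low and high types are proportional to $u(b)$ and $u(a)$, and $u(x)\sim q(0)x$ as $x\to0$. Therefore
\begin{align*}
h''(r)&=g'(r)\sim\gamma^3q''(0)\,r,\\
h'(r)&=\lambda\int\big(q(s-r)-q(0)\big)\,dP(s)
\sim\frac{\gamma q''(0)}2\cdot\frac{a^2u(b)+b^2u(a)}{u(b)+u(a)}
\sim\frac{\gamma q''(0)}2\,ab.
\end{align*}
Comparing the two expressions for each derivative, we obtain
\[
a\sim\frac{3\gamma^2}{2(\gamma^2-1)}\,r
\qquad\text{and}\qquad
b\sim\frac{\gamma^2-1}{3}\,a\sim\frac{\gamma^2}2\,r,
\]
which is \eqref{e:slopes}.

\emph{Step 5: Counting votes.} Consider the voters in districts with thresholds in $(0,\rho]$, and let $\rho\downarrow0$. Call $u(s-r)$ the \emph{margin} of a type-$s$ voter in a district with threshold $r$. The margins integrate to zero within each district, and hence over all these voters. By \eqref{e:slopes}, up to a uniform factor $1+o(1)$, the margin is
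\[
q(0)(1-1/\beta)\,s\quad\text{if }s>0,
\qquad\text{and}\qquad
q(0)(1+1/\alpha)\,s\quad\text{if }s<0.
\]
These districts contain no type below $-(1+o(1))\alpha\rho$. They also contain \emph{all} voters with types between $0$ and $(1-o(1))\beta\rho$. Indeed, by (a), a small type $s>0$ can occur only as $s_2(r)$ with $0<r<s$, and then $r\sim s/\beta$. Since the positive and negative margins cancel,
\[
\Big(1-\frac1\beta\Big)\int_0^{\beta\rho}s\,f(s)\,ds
\le(1+o(1))\Big(1+\frac1\alpha\Big)\int_{-\alpha\rho}^0|s|\,f(s)\,ds.
\]
Dividing by $f(0)\rho^2/2$ and taking the limit gives $(\beta-1)\beta\le\alpha(\alpha+1)$, so $\beta-1\le\alpha$. By the formulas for $\alpha$ and $\beta$, this says $\gamma^2(\gamma^2-1)\le\gamma^2+2$, or $(\gamma^2-1)^2\le3$. Hence $\gamma\le\sqrt{1+\sqrt3}$.
\end{proof}

\end{document}
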